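\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath, amsfonts, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}

\title{Sharp inequalities for the $k$-plane transform and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Subadditivity of entropy, averaged over all subspaces of a given dimension, is a limiting case of the $L^p$--$L^q$ inequalities for the $k$-plane transform. In 1997 Baernstein and Loss conjectured the best constants in these inequalities. We prove their conjecture in all dimensions and codimensions when $q$ is an integer, and for all real $q$ on radial functions. For the X-ray transform we also prove it for real $q\ge2$ on quasi-concave functions. The main step is a sharp Bliss inequality of fractional order, which we derive from identities for conditional expectations of score functions.
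\end{abstract}

\maketitle

\section{Introduction}

A decomposition of the identity of $\R^n$ into orthogonal projections produces an inequality between the entropy of a random vector and the entropies of its marginals \cite{CLL,BCM,CC}. Cordero-Erausquin and Ledoux \cite{CL} showed that three projections in the plane already account for the sharp inequalities of Young, Nelson and Shannon. This paper concerns the most symmetric decomposition, the one that uses all subspaces of a given dimension.

Let $1\le k\le n-1$ and $m=n-k$. Write $dE$ for the invariant probability measure on the $m$-dimensional subspaces of $\R^n$, and $P_E$ for the orthogonal projection onto $E$. The marginals of a function $f\ge0$ on $\R^n$ are
$$f_{(E)}(y)=\int_{E^\perp}f(y+z)\,dz,\qquad y\in E .$$
If $X$ has density $f$, put $S(X)=\int f\log f$. The entropy inequality attached to the decomposition $\frac nm\int P_E\,dE=\mathrm{Id}$ is
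\begin{equation}\label{sub}
\frac nm\int S(P_EX)\,dE\le S(X).
\end{equation}

The family of all the marginals is the \emph{$k$-plane transform} $Tf$. It is the X-ray transform for $k=1$ and the Radon transform for $k=n-1$. When Shannon's entropy is replaced by R\'enyi's, \eqref{sub} becomes
\begin{equation}\label{kplane}
\|Tf\|_q:=\Big(\int\!\!\int_E f_{(E)}(y)^q\,dy\,dE\Big)^{1/q}\le A\,\|f\|_{L^p(\R^n)},
\qquad \frac n{p'}=\frac m{q'},
\end{equation}
where a prime denotes the conjugate exponent. By the work of Oberlin and Stein \cite{OS}, Drury \cite{Dr} and Christ \cite{C1}, this holds with a finite constant for $1\le q\le n+1$.

It is convenient to introduce the parameters
\begin{equation}\label{abc}
a=\frac m2,\qquad b=\frac k2,\qquad c=\frac n{2(q-1)},
\end{equation}
in terms of which
\begin{equation}\label{pq}
N:=a+b+c,\qquad p=\frac N{b+c},\qquad q=\frac Nc .
\end{equation}
Baernstein and Loss \cite{BaL} conjectured that $(1+|x|^2)^{-(b+c)}$ is extremal in \eqref{kplane} for every $1<q\le n+1$. In our normalization, this means that the best constant is
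\begin{equation}\label{A}
A=\left(\frac{\Gamma(c)^a\,\Gamma(a+b+c)^b}{\Gamma(b+c)^{a+b}}\right)^{1/N}.
\end{equation}
Since $\log A=O((q-1)^2)$, the derivative of the conjectured inequality at $q=1$ is exactly \eqref{sub}.

To our knowledge, three cases were known. For $q=2$ the conjecture is Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{L}. For $k=2$ the radial case is an inequality of Bliss \cite{Bl}, and Christ's symmetrization \cite{C1} extends it to all functions when $q$ is an integer. Both cases are treated in \cite{BaL}. The endpoint $q=n+1$ was settled by Christ \cite{C2} for the Radon transform and by Drouot \cite{Do} for all $k$, and Flock \cite{F} determined all the extremizers. The proofs for $q=2$ and $q=n+1$ use conformal and projective invariance respectively, neither of which holds at the other exponents.

Here is our main result. A function is called quasi-concave if its superlevel sets are convex.

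\begin{theo}\label{main}
Let $1\le k\le n-1$ and let $f\ge0$ be measurable on $\R^n$. Inequality \eqref{kplane} holds with the constant \eqref{A} in each of the following cases:
\begin{enumerate}
\item $q\in\{2,3,\dots,n+1\}$ and $f$ is arbitrary;
\item $1<q<\infty$ and $f$ is radial;
\item $k=1$, $2\le q\le n+1$ and $f$ is quasi-concave.
\end{enumerate}
There is equality for $f(x)=(\lambda+|x|^2)^{-(b+c)}$, $\lambda>0$.
\end{theo}

Thus the norm of every $k$-plane transform is determined at every integer $q$. The first new instance is the X-ray transform from $L^{9/5}(\R^3)$ to $L^3$. We do not prove the whole conjecture: for general $f$ and non-integer $q$ it remains open. By case (2), all that is missing is to show that radial functions suffice.

Theorem \ref{main} rests on a one-dimensional inequality. On $(0,\infty)$ consider the measures and the fractional integral
$$d\mu_\alpha(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)}\,dt,\qquad I\varphi(s)=\frac1{\Gamma(b)}\int_s^\infty\varphi(t)\,(t-s)^{b-1}dt .$$

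\begin{theo}[Bliss' inequality of fractional order]\label{bliss}
Let $a,b,c>0$ be real numbers with $a+b\ge1$, and define $p,q,A$ by \eqref{pq} and \eqref{A}. For every measurable $\varphi\ge0$,
\begin{equation}\label{eq:bliss}
\|I\varphi\|_{L^q(\mu_a)}\le A\,\|\varphi\|_{L^p(\mu_{a+b})}.
\end{equation}
A nonincreasing $\varphi\in L^p(\mu_{a+b})$ gives equality if and only if it is a multiple of $(\lambda+t)^{-(b+c)}$ for some $\lambda>0$.
\end{theo}

Bliss' inequality is the case $b=1$, where the Euler--Lagrange equation is an ordinary differential equation. In general the equation is nonlocal. We treat it with the tool that underlies \eqref{sub} and goes back to Stam and Blachman (see \cite{DCT}): the score of a marginal is a conditional expectation of the score. A solution defines a pair of random variables $s<t$. From their scores we build a quantity
$$\delta=(\text{positive weight})\times(\text{function of $t$}\ -\ \text{function of $s$})$$
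whose conditional expectations given $s$ and given $t$ both vanish. This forces $\delta=0$, and the solution can then be read off.

We carry out this computation in \S2 and complete the proof of Theorem \ref{bliss} in \S3. Cases (1) and (2) of Theorem \ref{main} are deduced in \S4. Case (3) needs a rearrangement inequality for non-integer powers, which is the subject of \S5. In \S6 we restate Theorem \ref{bliss} as a sharp entropy inequality on the sphere.

\section{Scores and critical points}

In this section $a,b,c>0$ are arbitrary and $p,q$ are given by \eqref{pq}, so that
\begin{equation}\label{exps}
(p-1)(b+c)=a,\qquad (q-1)\,c=a+b .
\end{equation}
By Fubini's theorem, $\int (I\varphi)\,g\,d\mu_a=\int\varphi\,(Jg)\,d\mu_{a+b}$, where
$$Jg(t)=\int_0^1 g(tw)\,d\beta(w),\qquad d\beta(w)=\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\,w^{a-1}(1-w)^{b-1}dw .$$
Both $I$ and $J$ preserve the class of nonnegative nonincreasing functions.

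\begin{prop}\label{crit}
Let $\varphi\in L^p(\mu_{a+b})$ be nonnegative, nonincreasing and not zero. Assume that $F=I\varphi$ belongs to $L^q(\mu_a)$ and that, for some $K>0$,
\begin{equation}\label{EL}
J(F^{q-1})=K\varphi^{p-1}\quad\text{a.e.}
\end{equation}
Then $\varphi$ is a multiple of $(\lambda+t)^{-(b+c)}$ for some $\lambda>0$.
\end{prop}

\begin{proof}
Put $g=F^{q-1}$ and $G=Jg$. We first check regularity. Since $F$ is nonincreasing and in $L^q(\mu_a)$, we have $F(s)\le Cs^{-a/q}$ and $g(s)\le Cs^{-a/q'}$. Hence $G$ is finite. It is positive because $g>0$ near $0$. By \eqref{EL}, $\varphi$ is positive, and so are $F$ and $g$. All four functions tend to $0$ at infinity.

Write $\varphi(t)=\sigma((t,\infty))$ a.e., with $\sigma$ a positive measure. Tonelli's theorem gives
$$F(s)=\frac1{\Gamma(b+1)}\int_{t>s}(t-s)^b\,d\sigma(t)=\int_s^\infty\Big(\frac1{\Gamma(b)}\int_{t>r}(t-r)^{b-1}d\sigma(t)\Big)dr .$$
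So $F$ and $g$ are locally absolutely continuous, with derivatives that are negative a.e. Next,
$$G(t)=\int_t^\infty\!\!\int_0^1 -g'(rw)\,w\,d\beta(w)\,dr,$$
so the same holds for $G$, and by \eqref{EL} for $\varphi$. In particular $d\sigma=-\varphi'\,dt$. The two displayed formulas now show that, almost everywhere,
\begin{equation}\label{deriv}
I(\varphi')=F',\qquad \frac{-1}{\Gamma(b)}\int_s^\infty\varphi'(t)(t-s)^b\,dt=bF(s),\qquad J\big(sg'(s)\big)(t)=tG'(t).
\end{equation}

In view of \eqref{exps} and \eqref{EL}, we may define two normalized scores, positive and finite a.e., by
$$u(t)=-\frac{\varphi'(t)}{(b+c)\,\varphi(t)}=-\frac{G'(t)}{a\,G(t)},\qquad
v(s)=-\frac{g'(s)}{(a+b)\,g(s)}=-\frac{F'(s)}{c\,F(s)} .$$
Equip $\{0<s<t\}$ with the probability density proportional to
$$\varphi(t)\,g(s)\,s^{a-1}(t-s)^{b-1},$$
which is integrable because $F\in L^q(\mu_a)$. Regard $s$, $t$, $u=u(t)$ and $v=v(s)$ as random variables. For $\psi\ge0$ we have $\E[\psi(t)\mid s]=I(\psi\varphi)(s)/F(s)$ and $\E[\psi(s)\mid t]=J(\psi g)(t)/G(t)$. The identities \eqref{deriv} therefore read
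\begin{equation}\label{three}
\E[u\mid s]=\frac c{b+c}\,v,\qquad \E[(t-s)u\mid s]=\frac b{b+c},\qquad \E[sv\mid t]=\frac a{a+b}\,tu .
\end{equation}
We need one more. Since $s^ag(s)\to0$ as $s\to0$, an integration by parts gives
$$-\int_0^t g'(s)\,s^a(t-s)^b\,ds=\int_0^t g(s)\,\big(at-(a+b)s\big)\,s^{a-1}(t-s)^{b-1}ds,$$
that is,
\begin{equation}\label{four}
\E\big[s+s(t-s)v\mid t\big]=\frac a{a+b}\,t .
\end{equation}

Now set
$$\delta=sv-su\,\big(1+(t-s)v\big).$$
By the first two identities in \eqref{three}, the two nonnegative terms of this difference have the same conditional expectation given $s$. Both are integrable, because
$$\E[sv]=\frac{\int_0^\infty-(F^q)'(s)\,s^a\,ds}{cq\int_0^\infty F(s)^q\,s^{a-1}ds}=\frac aN .$$
Thus $\delta$ is integrable and $\E[\delta\mid s]=0$. The last identity in \eqref{three}, together with \eqref{four}, gives $\E[\delta\mid t]=0$. On the other hand,
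$$\delta=suv\,\big(U(t)-V(s)\big),\qquad U(t)=\frac1{u(t)}-t,\quad V(s)=\frac1{v(s)}-s .$$
Consequently
$$0=\E\big[\delta\,(\arctan U-\arctan V)\big]=\E\big[suv\,(U-V)(\arctan U-\arctan V)\big].$$
The last integrand is positive unless $U=V$. So $U(t)=V(s)$ for almost all $s<t$, and $U$ is a.e.\ equal to a constant $\lambda$. Then $u(t)=1/(\lambda+t)$, and $\lambda\ge0$ since $u>0$. Integrating, we find that $\varphi$ is a multiple of $(\lambda+t)^{-(b+c)}$. The value $\lambda=0$ is excluded because $\varphi\in L^p(\mu_{a+b})$.
\end{proof}

\section{Bliss' inequality of fractional order}

To apply Proposition \ref{crit} we need a nonincreasing maximizer. From now on $a+b\ge1$, and $\varphi^\downarrow$ is the nonincreasing rearrangement of $\varphi$ with respect to $\mu_{a+b}$. In this section $\|\cdot\|_p$ refers to $\mu_{a+b}$ and $\|\cdot\|_q$ to $\mu_a$.

\begin{prop}\label{mono}
For every step function $\varphi\ge0$ with bounded support, $\|I\varphi\|_q\le\|I\varphi^\downarrow\|_q$.
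\end{prop}

\begin{proof}
Let $g=(I\varphi)^{q-1}$, and let $g^\downarrow$ be its nonincreasing rearrangement with respect to $\mu_a$. By H\"older's inequality it suffices to show that
\begin{equation}\label{bil}
\int (I\varphi)\,g\,d\mu_a\le\int (I\varphi^\downarrow)\,g^\downarrow\,d\mu_a .
\end{equation}
If $b\ge1$, then $I\varphi$ is nonincreasing, hence so are $g$ and $Jg$. In this case \eqref{bil} is the Hardy--Littlewood inequality for $\int\varphi\,(Jg)\,d\mu_{a+b}$.

Let $b<1$. Let $D$ be a finite union of bounded intervals, and let $D^*$ be the interval starting at $0$ with the same $\mu_{a+b}$-measure. We claim that for $\Phi(x)=(x-\lambda)_+$, $\lambda\ge0$,
\begin{equation}\label{sets}
\int\Phi(I\1_D)\,d\mu_a\le\int\Phi(I\1_{D^*})\,d\mu_a .
\end{equation}
Grant this, take a set $B$ with $\mu_a(B)=\mu_a([0,r])$, and put $\lambda=I\1_{D^*}(r)$. Since $I\1_{D^*}$ is nonincreasing,
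$$\int_BI\1_D\,d\mu_a\le\lambda\,\mu_a(B)+\int\Phi(I\1_{D^*})\,d\mu_a=\int_0^rI\1_{D^*}\,d\mu_a .$$
Integrating over the level sets of $\varphi$ and $g$ gives \eqref{bil}. We prove \eqref{sets} in three steps.

\emph{Step 1.} Let $D_1\subset[h_0,\infty)$ be a finite union of bounded intervals and $F_1=I\1_{D_1}$. We show that the continuous function
$$\Psi(h)=\int_h^\infty\Phi(F_1(s))\,(s-h)^{-b}\,ds$$
is nondecreasing on $[0,h_0]$. For $0\le h<h'<h_0$ put
$$Q(s)=(s-h')^{-b}\1_{s>h'}-(s-h)^{-b}\1_{s>h}.$$
This function is integrable, has integral zero, and is positive on $(h',\infty)$. Moreover $\int F_1Q=0$, because $\int_h^\infty F_1(s)(s-h)^{-b}ds=\Gamma(1-b)\,|D_1|$ for every $h\le h_0$. Let $\ell$ be an affine function supporting $\Phi$ at $F_1(h)$. Then $0\le(\Phi-\ell)(F_1(s))\le|F_1(s)-F_1(h)|$, so
$$\Psi(h')-\Psi(h)=\int(\Phi-\ell)(F_1)\,Q\ \ge\ -\int_h^{h'}|F_1(s)-F_1(h)|\,(s-h)^{-b}\,ds .$$
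As $F_1$ is locally Lipschitz on $[0,h_0)$, the right-hand side is $O((h'-h)^{2-b})$, locally uniformly. Since $2-b>1$, summing over fine subdivisions shows that $\Psi$ is nondecreasing.

\emph{Step 2.} We show that
\begin{equation}\label{base}
\int_0^\infty\Phi(I\1_D)\,s^{-b}ds\le H(|D|),\qquad H(\tau):=\int_0^\infty\Phi(I\1_{[0,\tau]})\,s^{-b}ds .
\end{equation}
If $D$ is not an interval starting at $0$, write $D=[0,t_0]\cup D_1$ with $t_0\ge0$ and $\inf D_1=t_0+h$, $h>0$. Put $F_0=I\1_{[0,t_0]}$ and $F_1=I\1_{D_1}$, so that
$$\Phi(I\1_D)=\Phi(F_1)+\big[\Phi(F_0+F_1)-\Phi(F_1)\big].$$
Translating $D_1$ to the left by $h$ replaces $F_1$ by $F_1(\cdot+h)$. By Step 1 the integral of the first term does not decrease. The bracket vanishes outside $[0,t_0]$. On $[0,t_0]$ it does not decrease, because $\Phi$ is convex and, as $b<1$, $F_1$ is nondecreasing on $[0,t_0+h]$. Finitely many such moves close all the gaps, and \eqref{base} follows. This is \eqref{sets} when $a+b=1$.

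The function $H$ is convex. Indeed, with $\tau_0^b=\lambda\Gamma(b+1)$,
$$H'(\tau)=\frac1{\Gamma(b)}\int_0^{(1-\tau_0/\tau)_+}(1-w)^{b-1}w^{-b}\,dw .$$

\emph{Step 3.} Suppose $\theta=a+b-1>0$. Then $s^{a-1}/\Gamma(a)=C\int_0^sr^{\theta-1}(s-r)^{-b}dr$ for a constant $C>0$. Put $L(r)=|D\cap(r,\infty)|$, and define $L^*$ in the same way from $D^*$. Applying \eqref{base} to the sets $(D-r)\cap(0,\infty)$, we get
$$\int\Phi(I\1_D)\,d\mu_a\le C\int_0^\infty H(L(r))\,r^{\theta-1}dr,$$
with equality for $D^*$. Since $\mu_{a+b}(D)=\mu_{a+b}(D^*)$, we have $\int(L^*-L)\,r^{\theta-1}dr=0$. The function $L^*-L$ is nonincreasing on $D^*$ and nonpositive beyond it. So it is nonnegative up to some point $r_0$ and nonpositive afterwards. As $H'(L)$ is nonincreasing,
$$H(L^*)-H(L)\ge H'(L)\,(L^*-L)\ge H'(L(r_0))\,(L^*-L).$$
Integration against $r^{\theta-1}dr$ yields \eqref{sets}.
\end{proof}

For the existence of a maximizer we follow Lieb \cite{L}.

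\begin{proof}[Proof of Theorem \ref{bliss}]
Let $\gamma=(a+b)/p=b+a/q$ and $M(\varphi)=\sup_tt^\gamma\varphi(t)$. If $\varphi$ is nonincreasing, then $M(\varphi)\le C\|\varphi\|_p$. We have
$$s^{a/q}I\varphi(s)=\frac1{\Gamma(b)}\int_1^\infty(sw)^\gamma\varphi(sw)\;w^{-\gamma}(w-1)^{b-1}dw,$$
and $w^{-\gamma}(w-1)^{b-1}$ is integrable because $\gamma>b$. Since $p<q$, Minkowski's inequality in $L^q(ds/s)$ gives
\begin{equation}\label{interp}
\|I\varphi\|_q\le C\,M(\varphi)^{1-p/q}\,\|\varphi\|_p^{p/q}.
\end{equation}
Hence the best constant $A_*$ in \eqref{eq:bliss} for nonincreasing functions is finite. By Proposition \ref{mono}, approximation by step functions and Fatou's lemma, the same constant works for all functions.

Take nonincreasing $\varphi_j\ge0$ with $\|\varphi_j\|_p=1$ and $\|I\varphi_j\|_q\to A_*$. By \eqref{interp}, $M(\varphi_j)$ stays away from $0$. The dilations $\varphi\mapsto r^\gamma\varphi(r\,\cdot)$ preserve both norms, so we may assume that $\inf_j\varphi_j(1)>0$. Also $\varphi_j(t)\le Ct^{-\gamma}$. By Helly's selection theorem a subsequence converges pointwise to a nonincreasing $\varphi\ne0$, and $I\varphi_j\to I\varphi$ pointwise by dominated convergence. Let $\tau=\|\varphi\|_p^p\in(0,1]$. The Brezis--Lieb lemma \cite{BrL} gives $\|\varphi_j-\varphi\|_p^p\to1-\tau$ and
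$$A_*^q=\|I\varphi\|_q^q+\lim_j\|I(\varphi_j-\varphi)\|_q^q\le A_*^q\big(\tau^{q/p}+(1-\tau)^{q/p}\big).$$
Since $q>p$, it follows that $\tau=1$ and that $\varphi$ is a maximizer.

A nonincreasing maximizer is a maximizer among all functions, so it satisfies the Euler--Lagrange equation \eqref{EL}. By Proposition \ref{crit} it equals $\varphi_0(t)=(1+t)^{-(b+c)}$, up to a dilation and a constant factor. Finally,
$$I\varphi_0(s)=\frac{\Gamma(c)}{\Gamma(b+c)}\,(1+s)^{-c},\qquad\int(1+t)^{-N}d\mu_\alpha(t)=\frac{\Gamma(N-\alpha)}{\Gamma(N)},$$
whence
$$A_*=\frac{\Gamma(c)}{\Gamma(b+c)}\left(\frac{\Gamma(b+c)}{\Gamma(N)}\right)^{c/N}\left(\frac{\Gamma(N)}{\Gamma(c)}\right)^{(b+c)/N}=A .$$
\end{proof}

\section{The $k$-plane transform}

We return to the parameters \eqref{abc}. Note that $a+b=n/2\ge1$.

\begin{proof}[Proof of Theorem \ref{main}, case (2)]
If $f(x)=\varphi(|x|^2)$, polar coordinates give $f_{(E)}(y)=\pi^bI\varphi(|y|^2)$, and then
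$$\|Tf\|_q=\pi^{b+a/q}\,\|I\varphi\|_{L^q(\mu_a)},\qquad\|f\|_{L^p(\R^n)}=\pi^{(a+b)/p}\,\|\varphi\|_{L^p(\mu_{a+b})}.$$
The two powers of $\pi$ coincide. Theorem \ref{bliss} gives the inequality, as well as the equality stated in Theorem \ref{main}.
\end{proof}

Cases (1) and (3) will follow from case (2) by symmetrization. By monotone convergence we may assume that $f$ is bounded and supported in a ball centered at $0$, since the truncations $\min(f,j)\1_{|x|\le j}$ preserve quasi-concavity.

Write $\R^n=\R^{n-1}\times\R$ in any orthonormal coordinates. The Steiner symmetrization $f^\sharp$ is obtained by replacing each function $f(z,\cdot)$ by its symmetric decreasing rearrangement. It is quasi-concave if $f$ is. It suffices to prove that
\begin{equation}\label{steiner}
\|Tf\|_q\le\|Tf^\sharp\|_q .
\end{equation}
Indeed, some sequence $f_j$ of iterated Steiner symmetrizations converges in $L^1$ to the radial decreasing rearrangement $f^*$ (see \cite{V}). The functions $Tf_j$ are uniformly bounded and converge to $Tf^*$ in $L^1$, hence in $L^q$. So \eqref{steiner} gives $\|Tf\|_q\le\|Tf^*\|_q\le A\|f\|_p$.

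Almost every affine $k$-plane of $\R^n$ is the graph of a function $z\mapsto\xi\cdot z+\eta$ over an affine $k$-plane $\Pi\subset\R^{n-1}$, where $\eta\in\R$ and $\xi$ lies in the direction space of $\Pi$. In these coordinates the invariant measure is a multiple of $(1+|\xi|^2)^{-(n+1)/2}d\xi\,d\eta\,d\Pi$, with $d\Pi$ invariant. To see this, note that $|\xi|^2/(1+|\xi|^2)$ is the squared length of the projection of the last basis vector on the direction of the plane. For a uniform direction it has the law $\mathrm{Beta}(k/2,m/2)$, so $\xi$ has density proportional to $(1+|\xi|^2)^{-n/2}$. The remaining factor $(1+|\xi|^2)^{-1/2}$ converts $d\eta$ into normal displacement. As the area element of the graph is $(1+|\xi|^2)^{1/2}dz$, we obtain
$$\|Tf\|_q^q=C\int d\Pi\iint(1+|\xi|^2)^{(q-n-1)/2}\Big(\int_\Pi f(z,\xi\cdot z+\eta)\,dz\Big)^qd\xi\,d\eta .$$
For $q\le n+1$ the weight is a nonincreasing function of $|\xi|$. So \eqref{steiner} holds as soon as, for all $\Pi$ and $R>0$, the quantity
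\begin{equation}\label{local}
\iint_{|\xi|\le R}\Big(\int_\Pi f(z,\xi\cdot z+\eta)\,dz\Big)^qd\xi\,d\eta
\end{equation}
does not decrease when $f$ is replaced by $f^\sharp$.

For integer $q$ this is Christ's argument \cite{C1}, also used in \cite{BaL}. It relies on the inequality of Brascamp, Lieb and Luttinger \cite{BLL}. For linear forms $\ell_i$ on $\R^d$, and nonnegative integrable functions $g_i$ on $\R$ with symmetric decreasing rearrangements $g_i^*$, it states that
\begin{equation}\label{BLL}
\int_{\R^d}\prod_ig_i(\ell_i(x))\,dx\le\int_{\R^d}\prod_ig_i^*(\ell_i(x))\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, case (1)]
Expand the $q$-th power in \eqref{local} as an integral over $z_1,\dots,z_q\in\Pi$. For fixed $z_i$, apply \eqref{BLL} to the functions $f(z_i,\cdot)$ and the forms $(\xi,\eta)\mapsto\xi\cdot z_i+\eta$. The restriction $|\xi|\le R$ is allowed, since the ball is a decreasing limit of bounded finite intersections of symmetric slabs.
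\end{proof}

\section{The X-ray transform for non-integer exponents}

A non-integer power cannot be expanded. We shall instead write it as an average, over a Poisson sample, of the functions
$$B_i(\nu)=\binom{\nu-1}{i}\quad(\nu\ge1),\qquad B_i(0)=0 .$$
For $i\ge1$ and $\nu\ge0$ they satisfy
\begin{equation}\label{pascal}
B_i(\nu+1)=B_i(\nu)+B_{i-1}(\nu).
\end{equation}
The geometric ingredient is the following statement about strips in the plane.

\begin{prop}\label{strips}
Let $\Omega=[-R,R]\times[-1,1]$. Consider finitely many strips
$$S_l=\{(\xi,y):|\xi-\kappa_ly-h_l|\le r_l\},$$
where the $\kappa_l$ are distinct and $0<|\kappa_l|\le r_l$. Put $\nu=\sum_l\1_{S_l}$. For every $i\ge1$, the function $\mathcal G(h)=\int_\Omega B_i(\nu)$ of the shifts $h=(h_l)$ is maximal at $h=0$.
\end{prop}

\begin{proof}
Let $S_l^0$ be the strip with $h_l=0$, and let $\rho_l(y)=r_l+\kappa_ly$, which is nonnegative on $[-1,1]$. The section of $S_l^0$ at height $y$ is $[-\rho_l(-y),\rho_l(y)]$. We argue by induction on the number of strips. With at most one strip, $\mathcal G=0$.

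\emph{Step 1: removing covered strips.} Let $S$ be one of the strips or the whole plane. Let $S^0$ and $\rho$ be the corresponding centered set and function, with $\rho=\infty$ for the plane. Let $\nu'$ count the strips other than $S$. Suppose that $S^0\cap\Omega$ is covered by the other centered strips. We claim that $\int_{\Omega\cap S}B_e(\nu')$ is then maximal at $h=0$ for every integer $e\ge0$.

The sets $\{y\in[-1,1]:\rho_l(y)<\min(\rho(y),R)\}$, for $S_l\ne S$, are intervals with empty intersection. So one of them is empty or two of them are disjoint. By central symmetry, $S^0\cap\Omega$ is then covered by one strip $S^0_l$ or by two strips $S^0_l,S^0_{l'}$. Let $\nu''$ count the remaining strips. In the second case
$$B_e(\nu')\le\binom{\nu''}{e}+\1_{S_l}\1_{S_{l'}}\binom{\nu''}{e-1},$$
with equality on $S_l\cup S_{l'}$, where $\binom{\cdot}{-1}=0$. In the first case $B_e(\nu')\le\binom{\nu''}{e}$, with equality on $S_l$. Each upper bound is a sum of products of indicators of strips, and is attained on $\Omega\cap S$ when $h=0$. The claim follows from \eqref{BLL}.

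If $S$ is the plane, the claim is the proposition. If $S$ is a strip, we conclude from $B_i(\nu)=B_i(\nu')+\1_SB_{i-1}(\nu')$ and the induction hypothesis. We may therefore assume that no such $S$ exists. Then for each $j$ there is $y_j\in[-1,1]$ with
\begin{equation}\label{exposed}
\max_{l\ne j}\rho_l(y_j)<\rho_j(y_j)\le R .
\end{equation}
Indeed, there is $y'$ with $\max_{l\ne j}\rho_l(y')<\min(\rho_j(y'),R)$, and there is $y''$ at which all the $\rho_l$ are less than $R$. If $\rho_j(y')\le R$, take $y_j=y'$. Otherwise take the point between $y'$ and $y''$ where $\rho_j=R$.

\emph{Step 2: sliding.} No two strips are parallel and none is parallel to a side of $\Omega$, so $\mathcal G$ is of class $C^1$. We shall prove that
\begin{equation}\label{slide}
\partial_{h_j}\mathcal G\le0\quad\text{whenever}\quad h_j=\max_lh_l>0 .
\end{equation}
This is enough. Replacing each $h_l$ by $\min(h_l,\tau)$ and lowering $\tau$ to $0$ makes all the shifts nonpositive without decreasing $\mathcal G$. Since $\mathcal G(-h)=\mathcal G(h)$, a second application leads to $h=0$.

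Parametrize the right and left edges of $S_j$ by
$$x^+(y)=(h_j+\rho_j(y),\,y),\qquad x^-(y)=(h_j-\rho_j(y),\,-y).$$
If $\nu'$ counts the strips other than $S_j$, then by \eqref{pascal}
$$\partial_{h_j}\mathcal G=\int_{-1}^1\big(\1_\Omega B_{i-1}(\nu')\big)(x^+(y))\,dy-\int_{-1}^1\big(\1_\Omega B_{i-1}(\nu')\big)(x^-(y))\,dy .$$
We show that the first integral is at most the second when both are restricted to $[y_j,1]$. The interval $[-1,y_j]$ is treated in the same way, after changing the signs of $y$ and of all the $\kappa_l$.

Put $e_l=h_j-h_l\ge0$ and $d_l=\kappa_l-\kappa_j$. We have $x^+(y)\in S_l$ if and only if $\rho_l(y)-\rho_j(y)\ge e_l$. By \eqref{exposed}, this is possible for $y\ge y_j$ only when $d_l>0$. From now on we consider only such $l$. The graphs of $\rho_l$ and $\rho_j$ cross at $t_l=(r_j-r_l)/d_l$, and $t_l>y_j$. For $y\in[y_j,1]$, direct substitution gives
\begin{align}
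x^+(y)\in S_l&\iff y\ge t_l+e_l/d_l,\label{right}\\
x^-(y)\in S_l&\ \Longleftarrow\ t_l\le y\le 1-\varepsilon_l,\qquad \varepsilon_l:=\Big(1-\frac{r_j+r_l-e_l}{d_l}\Big)_+ .\label{left}
\end{align}
We also record that
\begin{equation}\label{cross}
t_{l'}\le\frac{2r_j}{d_l}-1\qquad\text{for all } l,l' \text{ with } d_l,d_{l'}>0 .
\end{equation}
If $d_{l'}\ge d_l$, this follows from $d_{l'}\le r_j+r_{l'}$, which gives $t_{l'}+1\le2r_j/d_{l'}$. If $d_{l'}<d_l$, it suffices to check that $t_{l'}<t_l$. Otherwise we would have $\rho_{l'}\le\max(\rho_j,\rho_l)$ everywhere, contradicting \eqref{exposed} for $l'$.

Let $\Lambda$ be a nonempty set of indices with $d_l>0$, and put
$$Y^\pm_\Lambda=\Big\{y\in[y_j,1]:x^\pm(y)\in\Omega\cap\bigcap_{l\in\Lambda}S_l\Big\},\qquad\varepsilon=\max_{l\in\Lambda}\varepsilon_l .$$
We claim that $Y_\Lambda^+-\varepsilon\subset Y_\Lambda^-$. Let $y\in Y_\Lambda^+$. If $\varepsilon=0$, then $y-\varepsilon\ge t_{l'}$ for all $l'\in\Lambda$ by \eqref{right}. If $\varepsilon=\varepsilon_l>0$, then \eqref{right} gives $y-\varepsilon\ge2r_j/d_l-1$, and the same conclusion follows from \eqref{cross}. In particular $y-\varepsilon>y_j$. Also $y-\varepsilon\le1-\varepsilon_{l'}$. By \eqref{left}, $x^-(y-\varepsilon)$ lies in $S_{l'}$ for every $l'\in\Lambda$. It lies in $\Omega$ too. Indeed $0<h_j\le R$ because $x^+(y)\in\Omega$, and $0\le\rho_j\le R$ at $y_j$ and at $y$, hence at $y-\varepsilon$. The claim follows, so $|Y_\Lambda^+|\le|Y_\Lambda^-|$.

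If no index has $d_l>0$, there is nothing to prove. Otherwise let $l_0$ minimize $t_l+e_l/d_l$. By \eqref{right}, a point $x^+(y)$ with $y\ge y_j$ and $\nu'\ge1$ lies in $S_{l_0}$. Summing over the sets $\Lambda$ of cardinality $i$ that contain $l_0$, we get
$$\int_{y_j}^1\big(\1_\Omega B_{i-1}(\nu')\big)(x^+(y))\,dy=\sum_\Lambda|Y_\Lambda^+|\le\sum_\Lambda|Y_\Lambda^-|\le\int_{y_j}^1\big(\1_\Omega B_{i-1}(\nu')\big)(x^-(y))\,dy .$$
This proves \eqref{slide}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case (3)]
By case (1) we may assume that $j<q<j+1$ for an integer $j\ge2$. Let $\omega(x)$ be the expectation of $B_j$ under the Poisson law of mean $x$. It is positive, it is $O(x^{j+1})$ at $0$, and it is $O(x^j)$ at infinity. By scaling, there is $C_q>0$ such that
\begin{equation}\label{poisson}
x^q=C_q\int_0^\infty\omega(\tau x)\,\tau^{-q-1}d\tau,\qquad x\ge0 .
\end{equation}

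Identify the line $\Pi$ in \eqref{local} with $\R$. For $z\in\Pi$ and $\lambda>0$, the set $\{f(z,\cdot)>\lambda\}$ is an interval. The pairs $(z,\lambda)$ for which it has positive length form a bounded set. On this set take a Poisson process of intensity $\tau\,dz\,d\lambda$. Almost surely it has finitely many points, with distinct abscissae $z_l$. Let $o_l$ and $w_l$ be the midpoints and half-lengths of the corresponding intervals, numbered so that $w_1\le w_2\le\cdots$. Put
$$\Sigma_l=\{(\xi,\eta):|\xi z_l+\eta-o_l|\le w_l\},\qquad\nu=\sum_l\1_{\Sigma_l}.$$
For almost every $(\xi,\eta)$, the variable $\nu(\xi,\eta)$ is Poisson with mean $\tau\int f(z,\xi z+\eta)\,dz$. Passing from $f$ to $f^\sharp$ amounts to replacing every $o_l$ by $0$. In view of \eqref{poisson}, it suffices to show that this replacement does not decrease $\iint_{|\xi|\le R}B_j(\nu)$.

By \eqref{pascal},
$$B_j(\nu)=\sum_i\1_{\Sigma_i}\,B_{j-1}\Big(\sum_{l>i}\1_{\Sigma_l}\Big).$$
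In the $i$-th term, use the coordinates $\xi$ and $y=(\xi z_i+\eta-o_i)/w_i$. The domain of integration becomes $\Omega$, and $d\xi\,d\eta=w_i\,d\xi\,dy$. For $l>i$, the set $\Sigma_l$ becomes the strip with
$$\kappa_l=-\frac{w_i}{z_l-z_i},\qquad r_l=\frac{w_l}{|z_l-z_i|}\ge|\kappa_l|,\qquad h_l=\frac{o_l-o_i}{z_l-z_i}.$$
Since $j-1\ge1$, Proposition \ref{strips} shows that the integral of each term is maximal when all the midpoints vanish.
\end{proof}

\section{Hypercontractivity and entropy on the sphere}

Carlen, Lieb and Loss \cite{CLL} proved a Young inequality on the sphere with all exponents equal to $2$, and \cite{BCM} extends it to general decompositions of the identity. For two orthogonal subspaces, Theorem \ref{bliss} yields optimal exponents that depend on the dimensions.

\begin{prop}\label{sphere}
Let $Z$ be uniform on the unit sphere of $\R^d$. Let $E,F$ be nonzero orthogonal subspaces with $\dim E+\dim F<d$. For all nonnegative measurable functions $g$ on $E$ and $h$ on $F$,
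$$\E\big[g(P_EZ)\,h(P_FZ)\big]\le\|g(P_EZ)\|_{\frac d{d-\dim F}}\ \|h(P_FZ)\|_{\frac d{d-\dim E}} .$$
Neither exponent can be lowered while the other is kept fixed.
\end{prop}

\begin{proof}
Given their lengths, $P_EZ$ and $P_FZ$ have independent uniform directions. By Jensen's inequality we may thus take $g$ and $h$ radial. Let $2a=\dim E$, $2c=\dim F$ and $2N=d$, so that $a,b\ge\frac12$. The two exponents in the statement are then $q'$ and $p$.

The pair $(|P_EZ|^2,\,1-|P_FZ|^2)$ has density proportional to $x^{a-1}(y-x)^{b-1}(1-y)^{c-1}$ on $\{0<x<y<1\}$. In the variables $s=x/(1-x)$ and $t=y/(1-y)$, the density is proportional to
$$\varphi_0(t)\,g_0(s)\,s^{a-1}(t-s)^{b-1},\qquad\varphi_0(t)=(1+t)^{-(b+c)},\quad g_0(s)=(1+s)^{-(a+b)} .$$
Its marginals are proportional to $g_0^{q'}d\mu_a$ and $\varphi_0^p\,d\mu_{a+b}$. View $g$ as a function of $s$ and $h$ as a function of $t$. Theorem \ref{bliss} and H\"older's inequality give
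$$\int I(\varphi_0h)\,g_0g\,d\mu_a\le A\,\|g_0g\|_{L^{q'}(\mu_a)}\,\|\varphi_0h\|_{L^p(\mu_{a+b})},$$
with equality for $g=h=1$. Dividing by that equality gives the result. A common dilation of $\varphi_0$ and $g_0$ provides cases of equality in which $g$ and $h$ are both nonconstant. For these, lowering either exponent strictly decreases the right-hand side.
\end{proof}

By the duality between Brascamp--Lieb and entropy inequalities \cite{CC}, Proposition \ref{sphere} is equivalent to
$$\Big(1-\frac{\dim F}d\Big)\,S(P_EX)+\Big(1-\frac{\dim E}d\Big)\,S(P_FX)\le S(X)$$
for every random vector $X$ on the sphere, where the entropies are now taken with respect to the laws of $P_EZ$, $P_FZ$ and $Z$.

\end{document}
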